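\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\mcg}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Commensurators and congruence representations]
{Commensurators of abelian subgroups of mapping class groups via congruence representations}
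\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na proved that, in the
mapping class group of an orientable surface of finite type with negative Euler
characteristic, the commensurator of a virtually abelian subgroup $H$ is the
normalizer of a subgroup commensurable with $H$. We give a short proof that uses no
Nielsen--Thurston theory. The group ring of the fundamental group provides integral
representations in which the level $3$ subgroup acts trivially modulo $3$, and the
theorem then follows from two classical facts about integer matrices. The same proof
applies to $\Out(F_n)$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Two subgroups of a group $G$ are \emph{commensurable} when their
intersection has finite index in each of them. For $H\le G$, the elements $g\in G$
such that $gHg^{-1}$ is commensurable with $H$ form a subgroup $N_G[H]$, the
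\emph{commensurator} of $H$. Every subgroup $H'$ commensurable with $H$ has the same
commensurator, so its normalizer satisfies $N_G(H')\subseteq N_G[H]$. One would like
to know whether equality holds for a suitable $H'$.

For infinite virtually cyclic subgroups of mapping class groups, a positive answer
was given by Juan-Pineda--Trujillo-Negrete \cite{JPT16} and Nucinkis--Petrosyan
\cite{NP18}. Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na extended it
to every rank \cite[Theorem~1.1]{JLS23}. The purpose of this paper is to give a
simpler proof of their theorem, which we state with $H'$ inside $H$.

\begin{theorem}\label{thm:main}
Let $S$ be a connected compact orientable surface, with finitely many punctures and
boundary components allowed, such that $\chi(S)<0$. Every virtually abelian subgroup
$H\le\mcg(S)$ of rank $k\ge1$ has a finite index subgroup $H'$ for which
\[
N_{\mcg(S)}[H]=N_{\mcg(S)}[H']=N_{\mcg(S)}(H').
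\]
\end{theorem}

Here the \emph{rank} of $H$ is $\dim_\Q(A\otimes\Q)$, for any abelian subgroup $A$
of finite index in $H$. By a \emph{surface group} we mean either a free group of
finite rank at least $2$ or the fundamental group of a closed orientable surface of
genus at least $2$. Theorem~\ref{thm:main} is a special case of the following
statement.

\begin{theorem}\label{thm:out}
Let $\pi$ be a surface group and let $H\le G\le\Out(\pi)$, with $H$ virtually
abelian of finite rank. Then $N_G[H]=N_G[H']=N_G(H')$ for some finite index
subgroup $H'$ of $H$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:out} covers all subgroups of $\mcg(S)$. Among them are the mapping
class groups of closed, possibly punctured, non-orientable surfaces with $\chi<0$;
see \cite[Section~4.4]{JLS23}. The paper \cite{JLS23} also applies
Theorem~\ref{thm:main}, together with a description of the normalizers, to bound the
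dimension of certain classifying spaces. We do not reprove that application.
\end{remark}

The proof in \cite{JLS23} uses Ivanov's canonical reduction systems \cite{Iva92} to
determine the structure of $N_{\mcg(S)}[H]$ and to show that this group is finitely
generated. It then combines the separability of abelian subgroups \cite{LM07} with a
theorem on commensurated separable subgroups \cite{CKRW20}. Rank one and non-empty
boundary require separate arguments. Azuelos--Hagen \cite{AH26} have recently
recovered the theorem from their work on hierarchically hyperbolic groups, taking
the finite generation of the commensurator from \cite{JLS23}.

We never analyze the commensurator. Instead we consider the set of all roots of
elements of $H$ that lie in the level $3$ subgroup. The commensurator obviously
preserves this set, so the whole problem is to show that it is a group commensurable
with $H$. In a level $3$ congruence subgroup of $\GL_n(\Z)$ this follows from
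Minkowski's lemma and Dirichlet's unit theorem. The main step,
Proposition~\ref{prop:reps}, approximates $\Out(\pi)$ by such matrix groups. No
structure theory of mapping classes or of abelian subgroups is needed, and all ranks
are treated at once.

Several of the ideas have earlier sources. The set of roots is the \emph{isolator}
from the theory of groups with unique roots; see \cite{Bau60}. Uniqueness of roots
was applied to commensurators in \cite{JPT16} for cyclic subgroups, and by
Huang--Prytu{\l}a \cite[Corollary~5.10]{HP20} for groups acting on
$\mathrm{CAT}(0)$ cube complexes. The two properties that we establish along the way
are known by other methods. Roots are unique in suitable finite index subgroups of
$\mcg(S)$ and $\Out(F_n)$ by Bonatti--Paris \cite{BP09} and Guerch \cite{Gue22}, and
abelian subgroups of these groups are finitely generated by
Birman--Lubotzky--McCarthy \cite{BLM83} and Bass--Lubotzky \cite{BL94}. We use none
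of these four results.

Our representations are close in spirit to the approximation of $\Out(\pi)$ through
nilpotent and $p$-group quotients of $\pi$ in \cite{BL94,Par09,FN26}, and to
Magnus's use of traces in \cite{Mag80}. Over $\Q$ they are the truncations of the
completed Goldman Lie algebra studied by Kawazumi--Kuno \cite{KK11}. Rescaling by a
prime to make an action trivial modulo that prime is a standard $p$-adic device; see
for instance \cite{CX18}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the classical facts that we need. The
representations are constructed in Section~\ref{sec:reps}, and both theorems are
proved in Section~\ref{sec:comm}.

\section{Preliminaries on mapping class groups and matrices}\label{sec:prelim}

\subsection{Mapping class groups}
We write $\mcg(S)$ for the group of orientation preserving diffeomorphisms of $S$
that fix $\partial S$ pointwise, taken up to isotopy. Punctures may be permuted, and
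they count as removed points in $\chi(S)$ and $\pi_1(S)$.

\begin{lemma}\label{lem:embed}
For $S$ as in Theorem~\ref{thm:main}, the group $\mcg(S)$ embeds in $\Out(\pi)$ for
some surface group $\pi$.
\end{lemma}

\begin{proof}
Glue a one-holed torus to each boundary component of $S$, and call the result $S'$.
No component of $S'\setminus S$ is a disk, a once-punctured disk or an annulus, so
extension by the identity embeds $\mcg(S)$ in $\mcg(S')$
\cite[Theorem~3.18]{FM12}. Since $\partial S'=\emptyset$ and $\chi(S')<0$, the group
$\pi=\pi_1(S')$ is a surface group and $\mcg(S')\to\Out(\pi)$ is injective
\cite[Theorems~8.1 and~8.8]{FM12}.
\end{proof}

\subsection{Integer matrices}
Let $\GL_n(\Z)[3]$ be the group of matrices in $\GL_n(\Z)$ that are congruent to $I$
modulo $3$. Minkowski's lemma says that this group is torsion-free. Both parts of
the next lemma are well known, and the second is due to Mal'cev (see
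\cite[Chapter~2]{Seg83}). We recall the proofs.

\begin{lemma}\label{lem:matrices}\
\begin{enumerate}[\upshape(a)]
\item If $X,Y\in\GL_n(\Z)[3]$ and $X^m=Y^m$ for some $m\ge1$, then $X=Y$.
\item Every abelian subgroup $B$ of $\GL_n(\Z)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The automorphism $T(Z)=XZY^{-1}$ of the additive group $M=M_n(\Z)$ is the
identity modulo $3$. The subgroup $P=\ker(T^m-1)$ is $T$-invariant, contains $I$,
and satisfies $P\cap3M=3P$. Thus $T|_P$ has finite order and is the identity modulo
$3P$. By Minkowski's lemma it is the identity, so $XY^{-1}=T(I)=I$.

(b) Triangularize $B$ over $\mathbb C$. Each diagonal entry maps the
finite-dimensional algebra $\Q[B]$ onto a number field, and maps $B$ into the units
of its ring of integers. These unit groups are finitely generated by Dirichlet's
theorem. The common kernel in $B$ consists of commuting unipotent matrices, so the
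logarithm embeds it in the finitely generated group $\frac1{n!}M_n(\Z)$.
\end{proof}

\subsection{Fuchsian representations}
Call a homomorphism $\rho\colon\pi\to\SL_2(\R)$ \emph{Fuchsian} if it induces an
isomorphism from $\pi$ onto a lattice $\Lambda\le\PSL_2(\R)$.

\begin{lemma}\label{lem:fuchsian}
If $\rho$ is Fuchsian, then the automorphisms $\varphi$ of $\pi$ with
$\tr\rho\circ\varphi=\tr\rho$ represent only finitely many elements of $\Out(\pi)$.
\end{lemma}

\begin{proof}
A lattice fixes no point of $\R\mathrm P^1$, so $\rho$ and $\rho\circ\varphi$ are
irreducible. In characteristic zero, finite-dimensional irreducible representations
with the same character are isomorphic \cite[Chapter~XVII, \S3]{Lan02}. Hence, after
identifying $\pi$ with $\Lambda$, the automorphism $\varphi$ is conjugation by an
element of the normalizer $N$ of $\Lambda$ in $\PGL_2(\R)$. Its outer class
therefore lies in the image of $N/\Lambda$. The normalizer of a non-abelian Fuchsian
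group is discrete \cite[Theorem~2.3.8]{Kat92}, and $\Lambda$ has finite covolume, so
$N/\Lambda$ is finite.
\end{proof}

\section{Congruence representations of outer automorphism groups}\label{sec:reps}

Fix a surface group $\pi$. Let $\Out(\pi)[3]$ be the kernel of the action of
$\Out(\pi)$ on $H_1(\pi;\Z/3\Z)$; it is a normal subgroup of finite index.

We start by joining a Fuchsian representation to the trivial one. Let
$\calO\subset\R(t)$ be the ring of rational functions with no pole at $0$ or $1$. A
matrix over $\calO$ belongs to $\GL_2(\calO)$ exactly when its values at $0$ and $1$
are invertible. In particular, for $X\in\GL_2(\R)$ we have
\[
X_t:=(1-t)I+tX\in\GL_2(\calO).
\]

\begin{lemma}\label{lem:path}
There is a homomorphism $\rho\colon\pi\to\GL_2(\calO)$ that is trivial at $t=0$ and
Fuchsian at $t=1$.
\end{lemma}

\begin{proof}
If $\pi$ is free, it is the fundamental group of a punctured sphere with a complete
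hyperbolic metric of finite area. For each element $x$ of a basis of $\pi$, lift the
holonomy of $x$ to a matrix $X\in\SL_2(\R)$ and set $\rho(x)=X_t$.

Every closed orientable surface of genus at least $2$ finitely covers the one of
genus $2$, and the required properties survive restriction to a finite index
subgroup. So it remains to treat
\[
\pi=\langle a,b,a',b'\mid [a,b]=[a',b']\rangle .
\]
View the surface of genus $2$ as the double of a hyperbolic one-holed torus with
geodesic boundary $[a,b]$, where $a',b'$ are the mirror images of $a,b$. The
holonomies of $a,b,a',b'$ are then represented by matrices
\[
X,\quad Y,\quad \sigma X\sigma^{-1},\quad\sigma Y\sigma^{-1}
\]
in $\SL_2(\R)$, where $\sigma\in\GL_2(\R)$ represents the reflection in the axis of
the hyperbolic element $[X,Y]$. In a basis where $[X,Y]$ is diagonal we may take
$\sigma=\diag(1,-1)$. Hence $\sigma=\alpha I+\beta[X,Y]$ for some
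$\alpha,\beta\in\R$. Put
\[
s=(1-t)I+t\bigl(\alpha I+\beta[X_t,Y_t]\bigr).
\]
This matrix equals $I$ at $t=0$ and $\sigma$ at $t=1$, so $s\in\GL_2(\calO)$. It
commutes with $[X_t,Y_t]$. Therefore sending $a,b,a',b'$ to
$X_t,\ Y_t,\ sX_ts^{-1},\ sY_ts^{-1}$ respects the relation, and this defines
$\rho$.
\end{proof}

\begin{proposition}\label{prop:reps}
There are homomorphisms $r_j\colon\Out(\pi)\to\GL_{n_j}(\Z)$, for $j\ge1$, such that
\begin{enumerate}[\upshape(a)]
\item $\ker r_{j+1}\subseteq\ker r_j$;
\item $r_j(\Out(\pi)[3])\subseteq\GL_{n_j}(\Z)[3]$;
\item the group $K=\bigcap_j\ker r_j$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the unital subring of the group algebra $\Q\pi$ generated by the elements
$u_x=(x-1)/3$, for $x\in\pi$. It contains $\pi$, because $x=1+3u_x$, and we have
\begin{equation}\label{eq:u}
u_{xy}=u_x+u_y+3u_xu_y .
\end{equation}
Let $R_j$ be the additive subgroup spanned by the products
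$u_{x_1}\cdots u_{x_\ell}$ with $\ell\ge j$, and let $C$ be the additive subgroup
spanned by the elements $vw-wv$ with $v,w\in R$. Define
\[
L_j=\bigl(R/(R_j+C)\bigr)\big/\,\text{torsion}.
\]
By \eqref{eq:u}, the ring $R$ is already generated by the $u_x$ with $x$ in a finite
symmetric generating set of $\pi$. The finitely many monomials of degree less than
$j$ in these generators span $R/R_j$. Thus $L_j\cong\Z^{n_j}$ for some $n_j$.

The group $\Aut(\pi)$ acts on the ring $R$, with $\varphi(u_x)=u_{\varphi(x)}$, and
it preserves $R_j$ and $C$. Inner automorphisms act trivially on $R/C$, since
$xvx^{-1}-v=(xv)x^{-1}-x^{-1}(xv)$. So $\Out(\pi)$ acts on $L_j$, and we let $r_j$
be this action.

(a) The natural map $L_{j+1}\to L_j$ is surjective and equivariant.

(b) By \eqref{eq:u}, the map $x\mapsto u_x+3R$ is a homomorphism from $\pi$ to the
additive group $R/3R$. It therefore factors through $H_1(\pi;\Z/3\Z)$. If
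$\varphi\in\Aut(\pi)$ acts trivially on this homology group, then it fixes the
generators $u_x+3R$ of the ring $R/3R$. So it acts trivially on $R/3R$, and hence on
the quotient $L_j/3L_j$.

(c) Take $\rho$ from Lemma~\ref{lem:path} and extend it to an algebra homomorphism
$\Q\pi\to M_2(\calO)$. As $\rho$ is trivial at $t=0$, each $\rho(u_x)$ lies in
$tM_2(\calO)$. Consequently the additive map
\[
R\longrightarrow\calO/t^j\calO,\qquad v\longmapsto\tr\rho(v),
\]
vanishes on $R_j+C$. Its target is a real vector space, so it factors through $L_j$.
Now let $\varphi$ represent an element of $K$, and let $x\in\pi$. Then $\varphi(x)$
and $x$ have the same image in every $L_j$. The rational function
$\tr\rho(\varphi(x))-\tr\rho(x)$ thus vanishes to infinite order at $0$, so it is
zero. Evaluating at $t=1$ and applying Lemma~\ref{lem:fuchsian}, we conclude that
$K$ is finite.
\end{proof}

\section{Commensurators and normalizers of virtually abelian subgroups}
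\label{sec:comm}

\subsection{Outer automorphism groups}
Let $r_j$ and $K$ be as in Proposition~\ref{prop:reps}. Write
$q\colon\Out(\pi)\to\Out(\pi)/K$ for the quotient map, and set
$\Gamma=q(\Out(\pi)[3])$. This is a normal subgroup of finite index in
$\Out(\pi)/K$. The $r_j$ induce homomorphisms $\Gamma\to\GL_{n_j}(\Z)[3]$, still
denoted $r_j$, whose kernels decrease and have trivial intersection.

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Consider the set
\[
B=\{\gamma\in\Gamma \mid \gamma^m\in q(H)\text{ for some }m\ge1\},
\]
and choose an abelian subgroup $A\le q(H)\cap\Gamma$ of finite index in $q(H)$. Then
$A$ has finite rank, $A\subseteq B$, and each element of $B$ has a positive power in
$A$.

\begin{step}\label{step:roots}
Roots are unique in $\Gamma$, and $B$ is an abelian group of finite rank.
\end{step}

If $\gamma,\delta\in\Gamma$ satisfy $\gamma^m=\delta^m$ with $m\ge1$, then
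$r_j(\gamma)=r_j(\delta)$ for all $j$ by Lemma~\ref{lem:matrices}(a), and so
$\gamma=\delta$. It follows that an element $\delta\in\Gamma$ which commutes with
$\gamma^m$ also commutes with $\gamma$, because
$(\delta\gamma\delta^{-1})^m=\gamma^m$.

Any two elements of $B$ have positive powers in $A$, and these powers commute.
Applying the last observation twice, we see that the elements themselves commute.
Hence $B$ is closed under products and inverses. So it is an abelian group, and
$B/A$ is torsion. In particular $B$ has the same rank as $A$.

\begin{step}\label{step:fg}
The group $B$ is finitely generated and commensurable with $q(H)$.
\end{step}

Put $B_j=B\cap\ker r_j$, and choose $i$ so that $B_i$ has the smallest possible
rank. For $j\ge i$ the subgroup $B_j\le B_i$ has the same rank, so $B_i/B_j$ is
torsion. But $B_i/B_j$ embeds in the torsion-free group $\GL_{n_j}(\Z)[3]$. Thus
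$B_i=B_j$ for all $j\ge i$, which forces $B_i=1$. So $r_i$ embeds $B$ in
$\GL_{n_i}(\Z)$, and $B$ is finitely generated by Lemma~\ref{lem:matrices}(b). The
torsion group $B/A$ is then finite.

\begin{step}\label{step:normal}
The group $N_G[H]$ normalizes a finite index subgroup $H'$ of $H$.
\end{step}

The set $B$ does not change when $H$ is replaced in its definition by a
commensurable subgroup. On the other hand, since $\Gamma$ is normal, replacing $H$
by $gHg^{-1}$ replaces $B$ by $q(g)Bq(g)^{-1}$. Hence every $g\in N_G[H]$ normalizes
$E=q^{-1}(B)$.

Since $K$ is finite, Step~\ref{step:fg} shows that $E$ is finitely generated and
commensurable with $H$. Let $H'$ be the intersection of the finitely many subgroups
of $E$ of index $[E:E\cap H]$. It is a characteristic subgroup of $E$, and it has
finite index in $E\cap H$, hence in $H$. So it is normalized by $N_G[H]$, and
\[
N_G[H]\subseteq N_G(H')\subseteq N_G[H']=N_G[H].\qedhere
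\]
\end{proof}

\begin{remark}
For $\pi=F_n$ the group $\Out(\pi)[3]$ is known to be torsion-free
\cite[Corollary~5.7.6]{BFH00}, so it meets $K$ trivially and is isomorphic to
$\Gamma$. Step~\ref{step:roots} then gives another proof of Guerch's theorem that
roots are unique in this group \cite[Theorem~1.1]{Gue22}.
\end{remark}

\subsection{Surfaces with or without boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:embed} we may regard $G=\mcg(S)$ as a subgroup of $\Out(\pi)$ for
a surface group $\pi$. Theorem~\ref{thm:out} applied to $H\le G$ gives the required
subgroup $H'$.
\end{proof}

\end{document}
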